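\documentclass[12pt]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amssymb, enumerate}
\newcommand{\real}{{\rm Re}\,}
\newcommand{\imag}{{\rm Im}\,}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Ck}{\mathcal C^{k,\alpha}}
\newcommand{\Cc}{\mathcal C_{\C}^{k,\alpha}}
\newcommand{\Ak}{\mathcal A^{k,\alpha}}
\newcommand{\ov}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
F. Bertrand and G. Della Sala attached a finite dimensional invariant manifold of generalized
stationary discs to certain smooth hypersurfaces of finite type in $\C^2$. We give a short proof
of their theorem, with the same perturbations, regularity and dimension, in which no index is
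computed. Once the Levi form is written as the squared modulus of a holomorphic function, the
linearized equations become triangular with the identity on the diagonal. We also recover their
finite jet determination theorem for biholomorphisms, with jets of order two.
\end{abstract}

\title[A short construction of stationary discs]{A short construction of stationary discs for
smooth hypersurfaces of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Stationary discs go back to L. Lempert's work \cite{le} on the Kobayashi metric of strongly convex
domains. They are the holomorphic discs attached to a hypersurface along which a nonvanishing
conormal field extends meromorphically, with at worst a simple pole at $0$. Biholomorphisms
preserve them, and this has made them useful for the regularity \cite{tu} and the jet
determination \cite{be-bl} of CR mappings. On a Levi nondegenerate hypersurface they can be
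perturbed by the index methods of F. Forstneri\v c \cite{fo} and J. Globevnik \cite{gl}. To reach
degenerate points, F. Bertrand and G. Della Sala \cite{be-de1} allowed a pole of higher order
$k_0$. Their main result is the following.

\begin{theorem}\label{theo1}
Consider the hypersurface $S=\{-\real w+P(z,\ov z)=0\}\subset\C^2$, where
\begin{equation}\label{eqP}
P(z,\ov z)=\sum_{j=d-k_0}^{k_0}\alpha_jz^j\ov z^{d-j},\quad \alpha_j=\ov\alpha_{d-j},\quad
\alpha_{k_0}\neq0,\quad \frac d2\leq k_0\leq d-1,
\end{equation}
and $P_{z\ov z}>0$ away from $0$. Every small perturbation of $S$ of the form \eqref{eqX} carries
a finite dimensional, biholomorphically invariant manifold of $k_0$-stationary discs. Their lifts
depend on $4k_0-d+3$ real parameters.
\end{theorem}

We know of two earlier proofs. Each shows that a linearized operator is onto and then determines
its kernel. In \cite{be-de1}, the roots of a polynomial associated with the Levi form are counted
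by a homotopy, and the count enters the Fredholm index of an operator of Toeplitz type. The second
proof, by the same authors and B. Lamel \cite{be-de-la}, applies in all dimensions and has been
carried over to higher codimension \cite{al}. It rests on Birkhoff factorization, partial indices
and the theory of constrained Riemann-Hilbert problems of \cite{be-de2}.

Our proof uses no index theory and needs no separate study of a range or a kernel. It has two
ingredients. First, the coefficient that governs the linearized problem is a power of $\zeta$
times a \emph{positive} function, and a logarithm writes that function as $|q|^2$ with $q$
holomorphic and invertible. Second, each of the three conditions on a disc, attachment included,
says that some function on the circle extends holomorphically. We take the low Fourier modes of
the unknowns, one of them multiplied by $q$, as parameters. The derivative in the remaining modes
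is then triangular with the identity on its diagonal, and the dimension is the number of modes set
aside. Beyond calculus, we only use Privalov's theorem and the implicit function theorem.

We keep from \cite{be-de1} the function spaces, the initial disc, the division by powers of
$1-\zeta$ and the triangular order of the equations. The factor $q$ also occurs there, up to a
constant, as a product over the roots lying outside the disc. The idea of solving linearized
stationarity equations by factoring a positive function is Lempert's \cite[Th\'eor\`eme B]{le}.

\vspace{0.3cm}

The discs were applied in \cite{be-de1} to prove that germs of biholomorphisms of these
hypersurfaces are determined by their jets of order $k_0-d/2+2$. For real-analytic hypersurfaces
of finite type in $\C^2$, order two suffices by a theorem of P. Ebenfelt, B. Lamel and D. Zaitsev
\cite{eb-la-za}. As a complement, we observe that the lowest weight argument of S.S. Chern and
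J. Moser \cite{ch-mo}, adapted to finite type by M. Kol\'a\v r \cite{ko}, requires very little
smoothness and gives the application directly.

\begin{theorem}\label{theo2}
Suppose that $M\subset\C^2$ has a defining function of the form \eqref{eqX} near $0$. Two germs at
$0$ of biholomorphisms which map $M$ onto the same hypersurface and have the same $2$-jet are
equal.
\end{theorem}

The versions for CR diffeomorphisms given in \cite{be-de1, be-de-la} are not treated here.

\vspace{0.3cm}

Section 2 sets up the spaces and the definitions, and Section 3 contains the proof of Theorem
\ref{theo1}. The last two sections are complements. Section 4 concerns the jets and the centers of
the discs, and Section 5 proves Theorem \ref{theo2}.

\section{Preliminaries}

Throughout, $\Delta$ is the unit disc and $\zeta$ is the variable on its boundary $b\Delta$. An
integer $k\geq0$ and a number $0<\alpha<1$ are fixed.

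\subsection{Spaces of functions}

Let $\Ck$ and $\Cc$ be the real and complex H\"older algebras on $b\Delta$. Let $\Ak\subset\Cc$ be
the closed subalgebra of functions that extend holomorphically to $\Delta$, that is, whose Fourier
coefficients $\varphi_j$ vanish for $j<0$. By Privalov's theorem \cite[Corollary 6.1.31]{ber}, the
Szeg\H o projection $\Pi\varphi=\sum_{j\geq0}\varphi_j\zeta^j$ is bounded from $\Cc$ to $\Ak$.
Hence so is the real linear operator $\mathcal N\varphi=\Pi(\ov{\zeta\varphi})$, which satisfies
\begin{equation}\label{eqN}
\ker\mathcal N=\Ak,\qquad \mathcal N(\ov{\zeta\xi})=\xi\quad\text{for }\xi\in\Ak.
\end{equation}
For $\varphi\in\Cc$ we also have
\begin{equation}\label{eqdiv}
(1-\zeta)\varphi\in\Ak\iff\varphi\in\Ak.
\end{equation}
Indeed, the left side says that $\varphi_{-1}=\varphi_{-2}=\cdots$, and Fourier coefficients tend
to zero.

The next lemma is standard (compare \cite[Lemma 5.1]{hi-ta}).

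\begin{lemma}\label{lemcomp}
Let $K\subset\R^3$ be compact and convex with nonempty interior. Then $a\circ\sigma\in\Cc$ is a
$\mathcal C^1$ function of the pair $(a,\sigma)$, where $a\in\mathcal C^{k+2}(K,\C)$ and
$\sigma\in(\Ck)^3$ takes its values in the interior of $K$.
\end{lemma}

\begin{proof}
The chain rule gives $\|a\circ\sigma\|_{\Cc}\leq C\|a\|_{\mathcal C^{k+1}}$ for $\sigma$ in a
bounded set. If $a$ is a polynomial, then $\sigma\mapsto a\circ\sigma$ is $\mathcal C^1$, and its
differential is multiplication by $\nabla a\circ\sigma$. Polynomials are dense in
$\mathcal C^{k+2}(K,\C)$, so the estimate, applied to $a$ and $\nabla a$, extends this to every
$a$. It also shows that the differential is continuous in $(a,\sigma)$, with norm at most
$C'\|a\|_{\mathcal C^{k+2}}$. By the mean value inequality, the linear operator
$a\mapsto a\circ\sigma$ is then locally Lipschitz in $\sigma$ for the operator norm. Thus both
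partial differentials are continuous.
\end{proof}

\subsection{The model hypersurface and its perturbations}

Let $P$ be as in Theorem \ref{theo1} and put $\rho=-\real w+P(z,\ov z)$. We treat $P$ as a
polynomial in two independent variables; it has degree $k_0$ in each. Since $P_{z\ov z}$ does not
change sign, $d$ is even, and we set
$$m=d/2,\qquad n=k_0-m\geq0.$$
The real trigonometric polynomial $P(1-\zeta,1-\ov\zeta)$ vanishes at $1$. It is therefore equal
to $\real\big((1-\zeta)v_0\big)$ for a unique holomorphic polynomial $v_0$. The \emph{initial
disc} $f_0=(1-\zeta)(1,v_0)$ satisfies $\rho(f_0)=0$ on $b\Delta$.

Fix $\delta$ with $f_0(\ov\Delta)\subset(\delta\Delta)^2$, and let
$K=\ov{\delta\Delta}\times[-\delta,\delta]$. The perturbations of \cite{be-de1} are the real
functions $r=\rho+\theta(z,\imag w)$ with
\begin{equation}\label{eqX}
\theta(z,s)=\sum_{i+j=d+1}z^i\ov z^j\,r_{ij0}(z)
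+\sum_{l=1}^{d-1}\ \sum_{i+j=d-l}z^i\ov z^js^l\,r_{ijl}(z,s)+\theta_1(s),
\end{equation}
where $r_{ijl}$ and $\theta_1$ are of class $\mathcal C^{k+3}$ on $K$ and $\theta_1(s)=O(s^2)$. We
identify $r$ with this list of coefficients. The norm
$\max\|r_{ijl}\|_{\mathcal C^{k+3}}+\|\theta_1\|_{\mathcal C^{k+3}}$ then makes the perturbations
an affine Banach space $X$.

\subsection{$k_0$-stationary discs}

\begin{definition}[\cite{be-de1}]
Let $f\in(\Ak)^2$ satisfy $r(f)=0$ on $b\Delta$. A \emph{lift} of $f$ is a pair $(c,f)$, where
$c:b\Delta\to\R\setminus\{0\}$ is continuous and
$$\zeta^{k_0}c\,r_z(f)\in\Ak,\qquad \zeta^{k_0}c\,r_w(f)\in\Ak.$$
If $f$ has a lift, it is called a \emph{$k_0$-stationary disc} attached to $\{r=0\}$.
\end{definition}

Let $Y$ be the Banach space of pairs $y=(c,f)$ with $c\in\Ck$ and
$$f=(1-\zeta)(u,v),\qquad u,v\in\Ak,$$
normed by $\|y\|_Y=\|c\|+\|u\|+\|v\|$. We write $\mathcal S_0^r$ for the set of lifts that belong
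to $Y$, and we put $y_0=(1,f_0)$.

A change of defining function is absorbed by $c$, so stationarity depends only on the
hypersurface. The invariance asserted in Theorem \ref{theo1} is the following consequence of the
chain rule.

\begin{prop}\label{propinv}
Let $(c,f)\in\mathcal S_0^r$, and let $H$ be biholomorphic near $f(\ov\Delta)$ with $H(0)=0$. Then
$(c,H\circ f)\in\mathcal S_0^{r\circ H^{-1}}$.
\end{prop}

\begin{proof}
We have $\partial(r\circ H^{-1})(H\circ f)=\partial r(f)\,H'(f)^{-1}$, and the entries of
$H'(f)^{-1}$ lie in $\Ak$. So $(c,H\circ f)$ is a lift. Near $\zeta=1$ we can write
$H\circ f=\big(\int_0^1H'(sf)\,ds\big)f$. Hence $(H\circ f)/(1-\zeta)$ is of class $\Ck$, and its
components lie in $\Ak$ by \eqref{eqdiv}.
\end{proof}

\section{Construction of $k_0$-stationary discs}

In view of Proposition \ref{propinv}, Theorem \ref{theo1} reduces to the next statement, which is
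\cite[Theorem 3.1]{be-de1} (see Remark \ref{remball} for the shape of $W$).

\begin{theorem}\label{theodiscs}
There are open neighborhoods $V$ of $\rho$ in $X$, $U$ of $0$ in $\R^{4k_0-d+3}$ and $W$ of $y_0$
in $Y$, and a $\mathcal C^1$ map $\mathcal F:V\times U\to Y$, such that:
\begin{enumerate}[i)]
\item $\mathcal F(\rho,0)=y_0$;
\item for each $r\in V$, the map $\mathcal F(r,\cdot)$ is an embedding of $U$ with image
$\mathcal S_0^r\cap W$.
\end{enumerate}
\end{theorem}

We begin with the only step that uses the positivity of the Levi form.

\begin{lemma}\label{lemq}
There is an invertible element $q$ of $\Ak$ such that
\begin{equation}\label{eqq}
(-\zeta)^{m-1}P_{z\ov z}(1,-\ov\zeta)=|q|^2\quad\text{on }b\Delta.
\end{equation}
\end{lemma}

\begin{proof}
Call the left side $\lambda$. Given $\zeta\in b\Delta$, choose $\tau$ with $\tau^2=-\zeta$. As
$P_{z\ov z}$ is homogeneous of degree $2m-2$,
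$$\lambda(\zeta)=\tau^{2m-2}P_{z\ov z}(1,\ov\tau^2)=P_{z\ov z}(\tau,\ov\tau)>0.$$
Let $\varphi=\log\lambda$ and take $q=\exp(\Pi\varphi-\varphi_0/2)$.
\end{proof}

For $r\in X$, and for $(c,f)\in Y$ with $c>0$ and $f(b\Delta)\subset(\delta\Delta)^2$, we put
$$F_1=-2\zeta^{k_0}c\,r_w(f),\qquad
F_2=\frac{(-1)^m\zeta^{k_0}c\,r_z(f)}{(1-\zeta)^{d-1}q},\qquad
F_3=\frac{2\,r(f)}{1-\zeta}.$$

\begin{lemma}\label{lemF}
Each $F_j$ is a $\mathcal C^1$ function of $(r,c,f)$ with values in $\Cc$. Moreover,
$(c,f)\in\mathcal S_0^r$ if and only if $F_1,F_2,F_3\in\Ak$.
\end{lemma}

\begin{proof}
By \eqref{eqX}, the functions $r_w$, $r_z$ and $r$ are finite sums of terms
$\mu\cdot a(z,\imag w)$. Here $\mu$ is a monomial in $z,\ov z,w,\ov w$ of degree at least $0$,
$d-1$ and $1$ respectively, and $a\in\mathcal C^{k+2}(K,\C)$ is a continuous affine function of
$r\in X$. (In the case of $r$, write $\theta_1(s)=s\int_0^1\theta_1'(ts)\,dt$.) On $b\Delta$,
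\begin{equation}\label{eqf}
(f,\ov f)=(1-\zeta)\big(u,v,-\ov{\zeta u},-\ov{\zeta v}\big).
\end{equation}
So $\mu(f)$ is $(1-\zeta)^{\deg\mu}$ times a monomial in $u,v,-\ov{\zeta u},-\ov{\zeta v}$. The
powers of $1-\zeta$ in the denominators cancel, and Lemma \ref{lemcomp} gives the first claim.

If $F_3\in\Ak$, then $r(f)$ is a real valued element of $\Ak$ vanishing at $1$, so $r(f)=0$. The
converse is trivial. By \eqref{eqdiv}, the conditions $F_1,F_2\in\Ak$ are the two conditions that
define a lift.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theodiscs}]
The parameter is a pair $t=(\gamma,p)$, where $\gamma$ is a real trigonometric polynomial of
degree at most $k_0$ and $p$ is a holomorphic polynomial of degree at most $n$. Such pairs form a
real vector space of dimension
$$(2k_0+1)+2(n+1)=4k_0-d+3.$$
The unknown is $x=(x_1,x_2,x_3)\in(\Ak)^3$. We set
\begin{equation}\label{eqcoord}
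c=1+\gamma+2\,\real(\zeta^{k_0+1}x_1),\qquad
u=1+\frac{p+\zeta^{n+1}x_2}{q},\qquad v=v_0+x_3.
\end{equation}
These formulas just split the Fourier series of $c-1$ and of $q(u-1)$ into low and high modes.
Since $\Pi$ is bounded, they define an affine isomorphism $(t,x)\mapsto y(t,x)$ onto $Y$, with
$y(0,0)=y_0$. By Lemma \ref{lemF} and \eqref{eqN}, the map
$$T(r,t,x)=(\mathcal NF_1,\mathcal NF_2,\mathcal NF_3)\in(\Ak)^3$$
is $\mathcal C^1$ near $(\rho,0,0)$, and it vanishes exactly when $y(t,x)\in\mathcal S_0^r$.

For $r=\rho$, homogeneity and \eqref{eqf} give
\begin{equation}\label{eqmodel}
\begin{aligned}
F_1&=\zeta^{k_0}c,\\
F_2&=(-1)^mq^{-1}\zeta^{k_0}c\,P_z(u,-\ov{\zeta u}),\\
F_3&=\ov{\zeta v}-v+2(1-\zeta)^{d-1}P(u,-\ov{\zeta u}).
\end{aligned}
\end{equation}
Since $P$ has degree $k_0$ in its second variable, the functions
$$B=(-1)^m\zeta^{k_0}P_z(1,-\ov\zeta),\qquad D=(-1)^m\zeta^{k_0}P_{zz}(1,-\ov\zeta)$$
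are holomorphic polynomials. At $y_0$ we have $(F_1,F_2,F_3)=(\zeta^{k_0},B/q,0)$, so
$T(\rho,0,0)=0$. By \eqref{eqq}, the derivative of $F_2$ with respect to $u$ at $y_0$ is
\begin{equation}\label{eqdu}
\dot u\mapsto\zeta^n\,\ov{q\dot u}+q^{-1}D\dot u.
\end{equation}
In the coordinates \eqref{eqcoord} we therefore find, at $(\rho,0,0)$ and for $\xi\in\Ak$,
\begin{align*}
\partial_{x_1}F_1\,(\xi)&=\ov{\zeta\xi}+\zeta^{2k_0+1}\xi,\\
\partial_{x_2}F_2\,(\xi)&=\ov{\zeta\xi}+\zeta^{n+1}q^{-2}D\xi,\\
\partial_{x_3}F_3\,(\xi)&=\ov{\zeta\xi}-\xi.
\end{align*}
By \eqref{eqN}, the operator $\mathcal N$ sends each right side to $\xi$. Furthermore, in
\eqref{eqmodel} the function $F_j$ does not involve $x_l$ for $l>j$. Hence
$$\partial_xT(\rho,0,0)=\begin{pmatrix}I&0&0\\ \ast&I&0\\ \ast&\ast&I\end{pmatrix},$$
which is invertible.

The implicit function theorem now gives open balls $V$, $U$, $U'$ centered at $\rho$, $0$, $0$
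such that the zeros of $T$ in $V\times U\times U'$ form the graph of a $\mathcal C^1$ map
$x:V\times U\to U'$. Take $\mathcal F(r,t)=y(t,x(r,t))$ and $W=y(U\times U')$.
\end{proof}

\begin{remark}\label{remball}
In \cite{be-de1} the neighborhood $W$ is written as a ball $\{\|y-y_0\|_Y<\eta\}$. What the
implicit function theorem provides, there as here, is a product neighborhood, and our $W$ is a ball
for an equivalent norm on $Y$. A small ball about $y_0$ for $\|\cdot\|_Y$ itself lies in $W$. The
lifts in that ball are thus parametrized by an open subset of $U$, which depends on $r$ and
contains a fixed neighborhood of $0$ for all $r$ near $\rho$.
\end{remark}

\section{Properties of $k_0$-stationary discs}

The multiplier $c$ of a lift may be rescaled by a constant. We remove this freedom by requiring
$c$ to have mean $1$. This restricts $t$ to the set $U_0\subset U$ where $\gamma$ has mean zero,
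which has dimension $4k_0-d+2$. Let $f_{r,t}=(1-\zeta)(u_{r,t},v_{r,t})$ be the disc underlying
$\mathcal F(r,t)$. Statements like ii) and iii) below are given in \cite{be-de1} for a subfamily
of these discs.

\begin{prop}\label{propprop}
If $U$ and $V$ are small enough, then for every $r\in V$:
\begin{enumerate}[i)]
\item the map $t\mapsto f_{r,t}$ is an embedding of $U_0$;
\item if $k\geq k_0+n$, the $(k_0+n)$-jet of $u_{r,t}$ at $1$ determines $t\in U_0$;
\item the centers $f_{r,t}(0)$, $t\in U_0$, form an open subset of $\C^2$.
\end{enumerate}
\end{prop}

\begin{proof}
As $\mathcal F$ is $\mathcal C^1$, it suffices to show that the differentials in $t$ at $(\rho,0)$
are injective in i) and ii), and surjective in iii). The tangent space of $\mathcal F(\rho,U_0)$
at $y_0$ consists of the triples $(\dot c,\dot u,\dot v)$, with $\dot c$ of mean zero, which the
differentials of \eqref{eqmodel} send into $\Ak$. By \eqref{eqdu} and \eqref{eqN}, this means that
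$\dot c$ is a trigonometric polynomial of degree at most $k_0$, that
\begin{equation}\label{eqtan}
B\dot c+\zeta^n|q|^2\,\ov{\dot u}\in\Ak,
\end{equation}
and that $\dot v=2\Pi(\psi-\ov{\zeta\psi})$, where $\psi=P_z(1-\zeta,1-\ov\zeta)\dot u$. Note that
$B(0)=\pm(d-k_0)\alpha_{d-k_0}\neq0$.

i) If $\dot u=0$, then $\dot v=0$, and by \eqref{eqtan} the Laurent polynomial $\dot c$ has no
pole at $0$. Being real with mean zero, it vanishes.

ii) Multiplying \eqref{eqtan} by $\zeta^{k_0}/q$ gives $\zeta^{k_0+n}\,\ov{q\dot u}\in\Ak$. So
$q\dot u$ is a polynomial of degree at most $k_0+n$. If the $(k_0+n)$-jet of $\dot u$ at $1$
vanishes, then $\dot u=0$, and we are back in case i).

iii) Let $\dot u$ be any polynomial of degree at most $k_0$. By \eqref{eqq}, $\zeta^n|q|^2$ is a
holomorphic polynomial. So $R=\zeta^n|q|^2\ov{\dot u}$ is a Laurent polynomial with a pole of
order at most $k_0$ at $0$. If $R_-$ is the principal part of $R/B$ at $0$, then
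$\dot c=-2\,\real R_-$ solves \eqref{eqtan}. Thus $\dot u$ occurs in a tangent vector. Constants
give every value of $\dot u(0)$. The choice $\dot u=b\zeta^{k_0}$, with $b\in\C$, gives
$\psi=(-1)^mb(1-\zeta)^{d-1}B$, and so $(\dot u(0),\dot v(0))=(0,2(-1)^mbB(0))$. These vectors
together span $\C^2$ over $\R$.
\end{proof}

\section{Finite jet determination}

We give $z$ the weight $1$ and $w$ the weight $d$. The following fact about the model is known
(see \cite{eb-la-za, ko}). We prove it by counting degrees along the Segre varieties of $S$.

\begin{lemma}\label{lemfield}
Let $Z_1,Z_2$ be weighted homogeneous holomorphic polynomials with zero $2$-jet at $0$. If
$\real(Z_2-2Z_1P_z)=0$ on $S$, then $Z_1=Z_2=0$.
\end{lemma}

\begin{proof}
The hypothesis is a polynomial identity in $(z,\ov z,\imag w)$, so it can be complexified. With
independent variables $z,\chi,\tau$ and with $w=2P(z,\chi)-\tau$, it reads
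\begin{equation}\label{eqE}
E:=Z_2(z,w)-2Z_1(z,w)P_z(z,\chi)=2\ov Z_1(\chi,\tau)P_\chi(z,\chi)-\ov Z_2(\chi,\tau).
\end{equation}
All degrees below are taken in $z$, with $\chi$ and $\tau$ fixed. The right side shows that
$\deg E\leq k_0$. The operator $\partial_\chi+2P_\chi\partial_\tau$ annihilates $z$ and $w$, so
$$E_\chi+2P_\chi E_\tau=-2Z_1(z,w)P_{z\chi}.$$
Since $\deg P_\chi=k_0$ and $\deg P_{z\chi}=k_0-1$, we get $\deg Z_1(z,w)\leq k_0+1$.

The monomial $z^jw^l$ has degree $j+k_0l$. Distinct monomials of equal weight have distinct
degrees, because $k_0\neq d$. So every monomial of $Z_1$ satisfies $j+k_0l\leq k_0+1$. As
$j+l\geq3$, this forces $l=0$, and $Z_1=az^j$ with $j\geq3$. Putting $\chi=0$ in \eqref{eqE} gives
$Z_2(z,-\tau)=-\ov Z_2(0,\tau)$, so $Z_2=bw^l$ with $l\geq3$. Now
$$E=b(2P-\tau)^l-2az^jP_z.$$
If $b\neq0$, the coefficient of $\tau$ has degree $(l-1)k_0>k_0$. If $b=0$ and $a\neq0$, then
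$\deg E=j+k_0-1>k_0$. Hence $a=b=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo2}]
We must show that a germ $H=(z+H_1,w+H_2)$ preserving $M$ is the identity when $H_1$ and $H_2$
have zero $2$-jet. Write $M=\{\real w=\Phi(z,\imag w)\}$ with $\Phi=P+\theta$.

We claim that $H_2(z,0)=O(|z|^{d+1})$. Otherwise $H_2(z,0)$ has a leading term $bz^j$ with
$j\leq d$. At the points $(z,\Phi(z,0))\in M$ we have $H_1=O(|z|^3)$ and $H_2=bz^j+o(|z|^j)$.
Since $d\Phi(0)=0$ and $\Phi(z,0)=P+O(|z|^{d+1})$, we obtain there
$$\real H_2=\Phi(z+H_1,\imag H_2)-\Phi(z,0)=o(|z|^j).$$
This contradicts $b\neq0$. Thus the monomials of $H_1$ have weight greater than $1$, and those of
$H_2$ have weight greater than $d$.

Let $\phi_\varepsilon(z,w)=(\varepsilon z,\varepsilon^dw)$, and put
$r_\varepsilon=\varepsilon^{-d}r\circ\phi_\varepsilon$ and
$H_\varepsilon=\phi_\varepsilon^{-1}\circ H\circ\phi_\varepsilon$. By \eqref{eqX},
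$r_\varepsilon\to\rho$ in $\mathcal C^1$ on compact sets as $\varepsilon\to0^+$. If $H$ is not the
identity, then uniformly on compact sets
$$H_\varepsilon={\rm Id}+\varepsilon^\nu Z+O(\varepsilon^{\nu+1}),$$
where $\nu\geq1$ and $Z=(Z_1,Z_2)\neq0$ has weighted homogeneous components with zero $2$-jet.
Any $p\in S$ is a limit of points $p_\varepsilon\in\{r_\varepsilon=0\}$, obtained by adjusting
$\real w$. By the mean value theorem,
$$0=\varepsilon^{-\nu}\big(r_\varepsilon(H_\varepsilon(p_\varepsilon))
-r_\varepsilon(p_\varepsilon)\big)\longrightarrow d\rho_p(Z(p))=-\real(Z_2-2Z_1P_z)(p).$$
Lemma \ref{lemfield} gives $Z=0$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{al} M.T. Al Masri, F. Bertrand, F. Meylan, L. Oueidat, H. Zoghaib,
{\it Generalized stationary discs attached to degenerate submanifolds in $\C^N$},
preprint (2026), arXiv:2602.19717.

\bibitem{ber} M.S. Baouendi, P. Ebenfelt, L.P. Rothschild,
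{\it Real submanifolds in complex space and their mappings},
Princeton Math. Ser. 47, Princeton University Press, 1999.

\bibitem{be-bl} F. Bertrand, L. Blanc-Centi,
{\it Stationary holomorphic discs and finite jet determination problems},
Math. Ann. {\bf 358} (2014), 477--509.

\bibitem{be-de1} F. Bertrand, G. Della Sala,
{\it Stationary discs for smooth hypersurfaces of finite type and finite jet determination},
J. Geom. Anal. {\bf 25} (2015), 2516--2545. We refer to the 2013 preprint, arXiv:1307.8364.

\bibitem{be-de2} F. Bertrand, G. Della Sala,
{\it Riemann-Hilbert problems with constraints},
Proc. Amer. Math. Soc. {\bf 147} (2019); arXiv:1407.3709.

\bibitem{be-de-la} F. Bertrand, G. Della Sala, B. Lamel,
{\it Jet determination of smooth CR automorphisms and generalized stationary discs},
Math. Z. {\bf 294} (2020), 1611--1634.

\bibitem{ch-mo} S.S. Chern, J.K. Moser,
{\it Real hypersurfaces in complex manifolds}, Acta Math. {\bf 133} (1974), 219--271.

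\bibitem{eb-la-za} P. Ebenfelt, B. Lamel, D. Zaitsev,
{\it Finite jet determination of local analytic CR automorphisms and their parametrization by
$2$-jets in the finite type case}, Geom. Funct. Anal. {\bf 13} (2003), 546--573.

\bibitem{fo} F. Forstneri\v c,
{\it Analytic disks with boundaries in a maximal real submanifold of $\C^2$},
Ann. Inst. Fourier {\bf 37} (1987), 1--44.

\bibitem{gl} J. Globevnik,
{\it Perturbation by analytic discs along maximal real submanifolds of $\C^N$},
Math. Z. {\bf 217} (1994), 287--316.

\bibitem{hi-ta} C.D. Hill, G. Taiani,
{\it Families of analytic discs in $\C^n$ with boundaries on a prescribed CR submanifold},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 5} (1978), 327--380.

\bibitem{ko} M. Kol\'a\v r,
{\it Normal forms for hypersurfaces of finite type in $\C^2$},
Math. Res. Lett. {\bf 12} (2005), 897--910.

\bibitem{le} L. Lempert,
{\it La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule},
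Bull. Soc. Math. France {\bf 109} (1981), 427--474.

\bibitem{tu} A. Tumanov,
{\it Extremal discs and the regularity of CR mappings in higher codimension},
Amer. J. Math. {\bf 123} (2001), 445--473.

\end{thebibliography}

\end{document}
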